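# Cooperation on scale-free networks survives every temptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weak prisoner's dilemma on sparse random graphs, with accumulated payoffs and Fermi imitation. Simulations going back to Santos and Pacheco indicate that scale-free networks sustain cooperation in this game. We prove that they do so for every temptation and every selection strength. On the Barabási–Albert graph with $n$ vertices, a single randomly placed cooperator has probability bounded away from zero of producing a positive density of cooperators within time $O(\log n)$, and this density then lasts for a time exponential in $n$. The same holds for affine preferential attachment graphs with any power-law exponent $\tau>2$. For the configuration model with minimum degree three, it holds at every temptation if and only if the degree distribution has no exponential moment. The dynamics is not monotone, and the proofs rely on Lyapunov functions.

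## 1 Introduction

**The prisoner's dilemma on a graph.** Since the work of Nowak and May [18], games on graphs have been a standard model for how cooperation can persist among selfish individuals. Let $G=(V,E)$ be a finite multigraph without isolated vertices, and let $d_x$ be the degree of $x$. Neighbours are counted with multiplicity. A configuration is a set $A\subseteq V$ of *cooperators*, and the other vertices are *defectors*. If $x$ has $j_x$ cooperating neighbours, its payoff is
$$
\pi_x=\begin{cases} j_x+S\,(d_x-j_x), & x\in A,\\ b\,j_x, & x\notin A.\end{cases}
$$
Here $b\ge 1$ is the *temptation* and $S\le 1$ is the payoff of a cooperator against a defector. The usual choice $S=0$ is the *weak prisoner's dilemma*.

Each vertex $x$, at rate one, picks a uniform neighbour $y$ and adopts its strategy with probability $F(\pi_y-\pi_x)$, where
$$
F(z)=\frac{1}{1+e^{-\beta z}} .
$$
This is the *Fermi rule* [24] with selection strength $\beta>0$. We write $(A_t)_{t\ge0}$ for the resulting Markov process. Its states $\emptyset$ and $V$ are absorbing.

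**Scale-free networks.** When $b$ exceeds the maximum degree, a defector earns more than each of its cooperating neighbours. On lattices, simulations show cooperators disappearing at much smaller temptations [23]. Santos and Pacheco [20] found that on Barabási–Albert networks cooperators instead thrive over the whole range they simulated. They used a proportional imitation rule, and the effect has since been studied under many rules, including the Fermi rule [19, 23].

The accepted explanation is that a cooperating hub becomes richer when its neighbours copy it, whereas a defecting hub becomes poorer [11, 23]. This does not say whether a critical temptation remains as the network grows, because a hub of fixed degree eventually falls. Nor does it say how cooperators capture hubs when they are initially rare, a question raised and studied numerically in [16].

**Rigorous results.** Most of the mathematical theory concerns weak selection, where the process is a perturbation of the voter model [1, 7, 9]. At fixed $\beta$ this approach does not apply to hubs, whose payoffs are unbounded. For strong selection, the closest results are those of Svoboda and Chatterjee [21], who construct networks on which cooperators spread from a low density despite a high temptation. Constructions for other update rules appear in [8, 22]. All these networks are designed for the purpose. To our knowledge, survival of cooperation at fixed selection strength has not been proved for any standard scale-free random graph.

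**The random graphs.** We treat two models on the vertex set $\{1,\dots,n\}$.

- The *preferential attachment graph* has parameters $m\ge2$ and $\delta>-m$. Vertices $1$ and $2$ are joined by $m$ edges. Each later vertex sends $m$ edges, one at a time, to earlier vertices chosen with probability proportional to their current degree plus $\delta$. The degrees follow a power law with exponent $\tau=3+\delta/m$, and $\delta=0$ gives the Barabási–Albert graph.
- The *configuration model* has i.i.d. degrees distributed as $D$, with one half-edge added if their sum is odd. Half-edges are paired uniformly. We always assume $D\ge3$ and $\mathbb E D<\infty$.

### 1.1 Our contribution

Our main result is that heavy-tailed networks have no critical temptation. Probabilities refer to the graph and the process together, and "w.h.p." means with probability tending to one as $n\to\infty$.

**Theorem 1.1.** *Let $G_n$ be either*

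*(i) the preferential attachment graph with $m\ge2$ and $\delta>-m$, or*

*(ii) the configuration model with $\mathbb E e^{aD}=\infty$ for all $a>0$.*

*For every $b\ge1$ and $\beta>0$ there are $c,C,s_0>0$ such that the following holds for all $S\in[-s_0,1]$. If $A_0$ is a uniformly chosen set of $n_0=n_0(n)\ge1$ vertices, then*
$$
\mathbb P\big(|A_t|\ge cn\ \text{ for all } t\in[C\log n,\,e^{cn}]\big)\ \ge\ 1-e^{-cn_0}-o(1).
$$

Thus one cooperator succeeds with probability bounded away from zero, and any diverging number of them succeeds w.h.p. Besides $S=0$, the theorem covers strict prisoner's dilemmas with small negative $S$, and the snowdrift games $0<S<1$.

The second result shows that the tail condition is sharp.

**Theorem 1.2.** *Let $G_n$ be the configuration model, and let $\beta>0$ and $p<1$. There is $b_0$ such that for every $b\ge b_0$ there are $c,C>0$ with the following properties, for all $S\le1$ and all initial sets with $|A_0|\le pn$.*

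*(i) W.h.p. there are at least $cn$ defectors at all times $t\le e^{cn}$.*

*(ii) If $\mathbb E e^{aD}<\infty$ for some $a>0$, then w.h.p. $A_t=\emptyset$ at time $t=n^C$.*

Consider the weak prisoner's dilemma on the configuration model, started from a random half of the vertices. By the two theorems, cooperation survives for an exponential time at every temptation if and only if $D$ has no exponential moment. In that case, for large $b$, the two strategies coexist for an exponential time.

**Remark 1.3.** The density $c$ given by our proof is small, and we do not prove that cooperators form a majority for moderate $b$, as they do in simulations. The proof uses the noise in the Fermi rule and does not cover the proportional rule of [20]. Since $s_0$ depends on $b$, the case of fixed $S<0$ and large $b$ is not settled here.

### 1.2 Techniques and outline of the paper

Long survival of the contact process is often proved by finding many high-degree vertices, called stars, joined by short paths [3, 6, 17]. Such subgraphs are called *constellations* in [2]. We use this strategy, and borrow the word for a somewhat different structure. The exponential moment criterion also has a counterpart for the contact process [5, 15]. See [12] for a recent use of hubs in a non-monotone epidemic.

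For the contact process one may delete everything outside the constellation. This is not possible here, because an additional cooperator enriches the defectors next to it and so can harm other cooperators. In particular, a defecting star of degree $k$ with many cooperating neighbours may be harder to convert than a cooperating star is to destroy.

We therefore convert only stars with few cooperating neighbours. Call a star *saturated* if more than $3\varepsilon k$ of its neighbours cooperate. We assign a score to every star. Whatever happens elsewhere, the score of a saturated star has drift at least $-e^{-ck}$, while that of an unsaturated star within reach of a cooperator has drift at least $e^{-C\varepsilon k}$. In our constellations almost every neighbour of a star starts a short path to another star. Hence cooperation can leave a saturated star even when its centre defects. Local sparsity then forces the unsaturated stars within reach to be at least half as numerous as the saturated ones, so the total score grows.

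The paper is organised as follows.

- Section 2 recalls the local limits of the two models, defines constellations, and proves that cooperation survives on any sparse graph containing one.
- Section 3 finds constellations in the random graphs and proves Theorem 1.1.
- Section 4 proves Theorem 1.2, using a Lyapunov function built from all subtrees of the graph.

## 2 Preliminaries

### 2.1 Properties of the random graphs

For $U\subseteq V$, let $\operatorname{vol}(U)=\sum_{x\in U}d_x$ and let $e(U)$ be the number of edges inside $U$. We single out a set of *admissible* vertices. In the configuration model all vertices are admissible. In the preferential attachment graph, $v$ is admissible if $v\ge\iota n$, where the constant $\iota>0$ is chosen in Section 3.5.

The local limit of the configuration model is a Galton–Watson tree [14, Chapter 4]. Its root has degree $D$, and every other vertex has degree $D^*$, where $\mathbb P(D^*=j)=j\,\mathbb P(D=j)/\mathbb ED$.

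The local limit of the preferential attachment graph is the Pólya point tree [4]. The convergence holds in probability, for all $\delta>-m$, and jointly with the marks $v/n$, whose limits are called ages [10]. A vertex of the tree is admissible if its age is at least $\iota$. We describe the tree through the *position* $y=\text{age}^{m/(2m+\delta)}$, and put $\nu=(m+\delta)/m$.

- The root has a uniform age in $(0,1)$. Every other vertex is of type *old* or *young*.
- Each vertex has an independent Gamma *strength* $\Gamma$ of scale one. Its shape is $m+\delta+1$ for old vertices and $m+\delta$ otherwise.
- A vertex at position $y$ has $m-1$ old children if it is young, and $m$ otherwise. Their positions are independent copies of $yU^{1/\nu}$, with $U$ uniform on $(0,1)$.
- The positions of its young children form a Poisson process of constant intensity $\Gamma/y$ on $[y,1]$.

In particular, there is $C_0=C_0(m,\delta)\ge1$ such that, given the type and the position $y$ of $v$,
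$$
\mathbb E\,d_v^2\le C_0^2/y^2,\qquad \mathbb E\,d_v\le C_0/y. \tag{1}
$$

We use local convergence in the following form.

**(LC)** *Consider a property of a vertex that is determined by a ball of fixed radius around it, together with the admissibility of the vertices in that ball. The proportion of vertices of $G_n$ with this property converges in probability to the probability that the root $o$ of the limiting tree has it.*

We need two more facts about the configuration model. Since $D\ge3$, it is connected w.h.p. [14, Chapter 4]. Moreover, given the degrees, if $\operatorname{vol}(U)\le v\le n$ then
$$
\mathbb P\big(e(U)\ge z\big)\le 2^{v}(v/n)^{z},\qquad z\ge0. \tag{2}
$$
To see this, pair the half-edges of $U$ one at a time. There are at most $v$ steps, and at each of them at least $n$ partners are available, of which at most $v$ belong to $U$.

**Notation.** The vertex $x$ switches strategy at rate
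$$
\kappa_x=\frac1{d_x}\sum_{y}F(\pi_y-\pi_x)\le1,
$$
where the sum is over its neighbours with the opposite strategy. The generator of the process is denoted by $\mathcal L$. We will use that $F(z)=e^{\beta z}F(-z)\le\min\{1,e^{\beta z}\}$, and that $F(-z)\ge\frac12e^{-\beta z}$ for $z\ge0$.

**Lemma 2.1.** *Let $\gamma,\Lambda>0$, and let $\Phi$ be a function of the configuration on a graph with $n$ vertices. Suppose that each switch changes $\Phi$ by at most $1/\gamma$, and that $\mathcal Le^{-\gamma\Phi}\le0$ whenever $\Lambda/2\le\Phi\le\Lambda$. If $\Phi(A_0)\ge\Lambda$, then*
$$
\mathbb P\big(\Phi(A_u)<\Lambda/2\text{ for some }u\le t\big)\le(1+3nt)\,e^{-\gamma\Lambda/2}.
$$

*Proof.* When $\Phi>\Lambda$ we have $\mathcal Le^{-\gamma\Phi}\le ne^{1-\gamma\Lambda}$. Stop the process when $\Phi$ first falls below $\Lambda/2$. By Dynkin's formula, the expectation of $e^{-\gamma\Phi}$ at time $t$ is at most $(1+3nt)e^{-\gamma\Lambda}$. Markov's inequality concludes. ∎

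### 2.2 Imitation dynamics on constellations

Fix $K\ge1$, $\varepsilon\in(0,1/10)$ and an integer $k\ge3/\varepsilon$. Let $G$ be any graph with a set of admissible vertices. Degrees always refer to the whole of $G$.

A *star* is an admissible vertex $s$, incident to no loop or multiple edge, such that

- **(P1)** $k\le d_s\le8k$;
- **(P2)** every neighbour of $s$ is admissible and has degree at most $\varepsilon k$;
- **(P3)** at least $k/2$ neighbours of $s$ have degree at most $K$.

A self-avoiding path $(v_0,\dots,v_\ell)$, $\ell\ge0$, is *light* if its vertices are admissible and $\sum_i d_{v_i}\le\varepsilon k$. A light path contains no star. A *link* from a star $s$ to a different star $s'$ is a path $(s,v_0,\dots,v_\ell,s')$ with $(v_0,\dots,v_\ell)$ light. We then say that the neighbour $v_0$ of $s$ *leads to* $s'$, and also to any set containing $s'$.

**Definition 2.2.** A set $J$ of stars is a *constellation* if every $s\in J$ has at most $2\varepsilon k$ neighbours that do not lead to $J$. A graph with $n$ vertices is *$\alpha$-sparse* if $e(U)\le(1+\frac1{4k})|U|$ for every set $U$ of at most $\alpha n$ admissible vertices of degree at most $8k$.

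**Lemma 2.3.** *Let $X$ be a set of at most $\alpha n/k$ stars in an $\alpha$-sparse graph. For each $s\in X$ choose three links that start at $s$ through distinct neighbours. Then at least $|X|/2$ stars outside $X$ are endpoints of these links.*

*Proof.* Let $X'$ be the set of these endpoints, and let $U$ be the vertex set of the union of the links. Then $|U|\le(4+3\varepsilon k)|X|\le k|X|\le\alpha n$. In the union, vertices of $X$ have degree at least three, those of $X'$ at least one, and all others at least two. Hence
$$
2|U|+|X|-|X'|\le2e(U)\le2|U|+\frac{|U|}{2k}\le2|U|+\frac{|X|}2 .\qquad ∎
$$

**Proposition 2.4.** *Given $b\ge1$, $\beta>0$ and $K\ge1$, there are $\varepsilon\in(0,1/10)$ and $k_0$ with the following property. For all $k\ge k_0$ and $\alpha\in(0,1)$ there are $c,C>0$ such that, if $J$ is a constellation in an $\alpha$-sparse graph with $n$ vertices and $-\frac1{8k}\le S\le1$, then for every $A_0$,*
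$$
\mathbb P\big(|A_t|\ge cn\ \text{ for all }t\in[C\log n,e^{cn}]\big)\ge1-e^{-c|A_0\cap J|}-C/n .
$$

*Proof.* **Step 1: constants and rates.** Put
$$
\theta=2\beta b+1,\qquad \mu=e^{-\theta K},\qquad \sigma=\frac{\mu e^{-\beta}}8,\qquad \varepsilon=\frac{\beta\sigma}{12\theta},
$$
so that $b\varepsilon\le\sigma/24$. Let $I=\lfloor\sigma k\rfloor$, $w=e^{-\theta}/(128k)$ and $q=we^{-3\theta\varepsilon k}=we^{-\beta\sigma k/4}$. For integers $i\ge0$ define
$$
h(i)=\min\{1,e^{\beta(b\varepsilon k+1-i)}\},\qquad g(i)=1-\frac{16}{\mu k}\sum_{l=i}^{I-1}h(l).
$$
Thus $g$ is nondecreasing and $g(i)=1$ for $i\ge I$. As $k\to\infty$ we have $\sum_l h(l)\le b\varepsilon k+O(1)$, while $16b\varepsilon/\mu\le1/12$. Also $h(I)=O(e^{-\beta\sigma k/2})$. We can therefore choose $k_0\ge3/\varepsilon$ so that, for $k\ge k_0$,
$$
g(0)\ge\tfrac12,\qquad 3\varepsilon k<I,\qquad 3h(I)\le q/4. \tag{3}
$$

A cooperator $x$ of degree at most $8k$ has $\pi_x\ge j_x-1\ge-1$. Any defector $y$ adjacent to such a cooperator satisfies
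$$
\kappa_y\ge\frac{F(-1-bj_y)}{d_y}\ge\frac{e^{-2\beta bj_y}}{2d_y}\ge e^{-\theta d_y}. \tag{4}
$$

**Step 2: the score of a star.** For $s\in J$, let $Q_s$ be its set of neighbours of degree at most $K$. Define
$$
f_s(A)=\begin{cases} g(|Q_s\cap A|), & s\in A,\\[2pt] w\,\max\exp\big(-3\theta(d_{v_1}+\dots+d_{v_\ell})\big), & s\notin A.\end{cases}
$$
The maximum is over light paths $(v_0,\dots,v_\ell)$ with $v_0\in A$ and $v_\ell$ adjacent to $s$. It is zero if there is no such path.

Call $s$ *active* if $f_s>0$, in which case $q\le f_s\le1$. Call $s$ *saturated* if $j_s>3\varepsilon k$. By (P2), a single neighbour of $s$ is a light path, so saturated stars are active. We claim that
$$
\mathcal Lf_s\ge\begin{cases}-q/4 & \text{if $s$ is saturated,}\\ q & \text{if $s$ is active and not saturated.}\end{cases} \tag{5}
$$

*Case 1: $s\in A$.* Let $i=|Q_s\cap A|$. We have $\pi_s\ge i-1$, and by (P2) every defecting neighbour of $s$ earns at most $b\varepsilon k$. Hence $\kappa_s\le h(i)$, and a switch of $s$ contributes at least $-h(i)$ to $\mathcal Lf_s$.

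The count $i$ decreases at rate at most $i$. This affects $f_s$ only if $1\le i\le I$, and then it contributes at least
$$
-\sigma k\cdot\frac{16}{\mu k}\,h(i-1)\ge-2h(i),
$$
since $h(i-1)\le e^\beta h(i)$.

If $i<I$, then by (P3) the set $Q_s$ contains at least $k/4$ defectors. By (4), each switches at rate at least $\mu$, which contributes at least $4h(i)$ in total. Therefore $\mathcal Lf_s\ge h(i)$ for $i<I$, and $\mathcal Lf_s\ge-3h(I)\ge-q/4$ for $i\ge I$. If $s$ is not saturated, then $i\le3\varepsilon k<I$ and $h(i)\ge e^{-3\beta\varepsilon k}\ge q$.

*Case 2: $s\notin A$ and $j_s\ge1$.* Here $f_s=w$. By the second inequality in (4), $s$ switches at rate at least $e^{-\theta j_s}/(16k)$, and its score then rises by at least $\frac12-w\ge\frac14$. This contributes at least $2we^{-\theta(j_s-1)}$. The score can fall only if $j_s=1$ and the cooperating neighbour switches, which contributes at least $-w$. Hence $\mathcal Lf_s\ge we^{-\theta(j_s-1)}$. This is positive, and it is at least $q$ when $s$ is not saturated.

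*Case 3: $s\notin A$, $j_s=0$ and $s$ is active.* Now $s$ cannot switch. Take a maximising path $(v_0,\dots,v_\ell)$. Then $\ell\ge1$, and $v_1$ defects by maximality. Only a switch of $v_0$ can lower $f_s$, and it contributes at least $-f_s$. With $d=d_{v_1}$, the vertex $v_1$ switches at rate at least $e^{-\theta d}$, and this multiplies $f_s$ by at least $e^{3\theta d}$. Hence
$$
\mathcal Lf_s\ge\big(e^{-\theta d}(e^{3\theta d}-1)-1\big)f_s\ge f_s\ge q .
$$
This proves (5).

**Step 3: the total score.** Let $\Phi=\sum_{s\in J}f_s$ and $\Lambda=q\alpha n/k$. Let $X$ be the set of saturated stars of $J$, let $Y$ be the set of its other active stars, and put $N=|X|+|Y|$. Then $qN\le\Phi\le N$.

Suppose that $\Phi\le\Lambda$, so that $|X|\le\alpha n/k$. Each $s\in X$ has more than $3\varepsilon k-2\varepsilon k\ge3$ cooperating neighbours that lead to $J$. Choose links through three of them. The endpoint of such a link is active, because the interior of the link is a light path starting at a cooperator. Lemma 2.3 gives $|Y|\ge|X|/2$, and so by (5),
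$$
\sum_{s\in X\cup Y}\mathcal Lf_s\ge q|Y|-\frac q4|X|\ge\frac q6N. \tag{6}
$$

The score $f_s$ depends only on the ball of radius $k$ around $s$ in the subgraph induced by the vertices of degree at most $8k$. Such balls have at most $R=(8k)^{k+1}$ vertices. So each score depends on at most $R$ vertices, and each vertex affects at most $R$ scores. The ball of an active star contains a cooperator, whence in every configuration
$$
|A|\ge N/R\ge\Phi/R. \tag{7}
$$

Let $\Delta_x$ be the change in $\sum_{s\in X\cup Y}f_s$ when $x$ switches, with $X\cup Y$ held fixed. The other scores are zero and cannot fall, so $\Phi$ changes by at least $\Delta_x$. Moreover $|\Delta_x|\le R$ and $\sum_x\Delta_x^2\le R^2N$. Let $0<\gamma\le\gamma_0:=q/(12R^2)$. Using (6) and $e^{-z}\le1-z+z^2$ for $|z|\le1$, we obtain
$$
\mathcal Le^{-\gamma\Phi}\le e^{-\gamma\Phi}\Big(-\frac{\gamma qN}6+\gamma^2R^2N\Big)\le-\frac q{12}\,\gamma\Phi\,e^{-\gamma\Phi}\qquad\text{whenever }\Phi\le\Lambda. \tag{8}
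$$

**Step 4: growth and persistence.** Let $\zeta$ be the first time at which $\Phi>\Lambda$, and put $\gamma_t=\gamma_0e^{-qt/12}$. By (8), the process $\exp(-\gamma_t\Phi(A_t))$ stopped at $\zeta$ is a supermartingale. At $t_1=(24/q)\log n$ we have $\gamma_{t_1}\Lambda\le1/n$. Since $\Phi(A_0)\ge|A_0\cap J|/2$ by (3),
$$
\mathbb P(\zeta>t_1)\le e^{1/n}e^{-\gamma_0\Phi(A_0)}\le e^{-\gamma_0|A_0\cap J|/2}+2/n .
$$
Now apply Lemma 2.1 from time $\zeta$, with $\gamma=\gamma_0$. Except with probability exponentially small in $n$, we have $\Phi\ge\Lambda/2$ for a further time $e^{\gamma_0\Lambda/4}$. During that time $|A_t|\ge\Lambda/(2R)$ by (7). ∎

## 3 Proof of Theorem 1.1: survival for heavy tails

### 3.1 Strategy of the proof

Throughout this section $G_n$ is one of the two graphs in Theorem 1.1. It remains to prove a statement about the graph alone.

**Proposition 3.1.** *There is $K$ such that, for every $\varepsilon\in(0,1/10)$, the following holds for infinitely many $k$. For suitable $\iota,\alpha,\rho\in(0,1)$, w.h.p. $G_n$ is $\alpha$-sparse and contains a constellation of at least $\rho n$ stars.*

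*Proof of Theorem 1.1.* Take $K$ from Proposition 3.1, then $\varepsilon$ and $k_0$ from Proposition 2.4, and then $k\ge k_0$ as in Proposition 3.1. Put $s_0=1/(8k)$.

Condition on a graph that is $\alpha$-sparse and has a constellation $J$ with $|J|\ge\rho n$. Then $|A_0\cap J|$ is hypergeometric. The expectation of a convex function of this variable is at most its value under sampling with replacement [13, Theorem 4]. Hence
$$
\mathbb E\,e^{-c|A_0\cap J|}\le\big(1-\rho(1-e^{-c})\big)^{n_0}.
$$
The theorem follows from Proposition 2.4 after decreasing $c$. ∎

### 3.2 Identification of the constellation

In any graph, let $J_0$ be the set of all stars. Let $J_{r+1}$ be the set of stars with at most $\varepsilon k$ neighbours that do not lead to $J_r$. By induction $J_{r+1}\subseteq J_r$, and membership of $J_r$ is a property of the kind covered by (LC). Let $p_r=\mathbb P(o\in J_r)$ in the limiting tree. The next two lemmas are proved in the following subsections.

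**Lemma 3.2.** *For every $k$ and $\iota>0$ there is $\alpha>0$ such that $G_n$ is $\alpha$-sparse w.h.p.*

**Lemma 3.3.** *There is $K$ such that, for every $\varepsilon\in(0,1/10)$, there are infinitely many $k$ for which, with a suitable $\iota>0$, we have $p_\infty:=\lim_r p_r>0$.*

*Proof of Proposition 3.1.* Take the constants given by the lemmas. Choose $r$ with $p_r-p_{r+1}<\frac18\min\{p_\infty,\alpha/k\}$, and let $W=J_r\setminus J_{r+1}$ in $G_n$. By (LC), w.h.p.
$$
2|W|+1\le\alpha n/k\qquad\text{and}\qquad |J_r|-3|W|\ge p_\infty n/2 .
$$
Starting from $J_{r+1}$, repeatedly delete a star that has more than $2\varepsilon k$ neighbours not leading to the current set. The final set $J$ is a constellation.

When a star is deleted, more than $\varepsilon k\ge3$ of its neighbours lead to $J_r$ but not to the current set. These neighbours lead to $W$ or to stars deleted earlier. Suppose that there are at least $2|W|+1$ deletions, and let $X$ be the set of the first $2|W|+1$ deleted stars. Each of them has three links, through distinct neighbours, that end in $X\cup W$. Lemma 2.3 gives $|W|\ge|X|/2$, a contradiction. Hence $|J|\ge|J_r|-3|W|\ge p_\infty n/2$. ∎

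### 3.3 Proof of Lemma 3.2

Let $U$ be a set of $u\le\alpha n$ admissible vertices, with $\alpha$ small. We claim that the probability that all its vertices have degree at most $8k$ and $e(U)>(1+\frac1{4k})u$ is at most
$$
C^u(u/n)^{(1+1/(4k))u},
$$
where $C$ does not depend on $\alpha$. In the configuration model this follows from (2) with $v=8ku$.

In the preferential attachment graph, each edge inside $U$ is one of the $mu$ edges sent by $U$. When such an edge is placed, the earlier vertices have total attachment weight at least $(\iota n-1)(m+\delta)$. Given the past, the edge therefore lands on a vertex of $U$ of current degree at most $8k$ with probability $O(u/n)$. A union bound over the $2^{mu}$ subsets of these edges gives the claim.

There are at most $(en/u)^u$ sets of size $u$. So the probability that $G_n$ is not $\alpha$-sparse is at most
$$
\sum_{1\le u\le\alpha n}\big(eC\,(u/n)^{1/(4k)}\big)^u .
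$$
If $eC\alpha^{1/(4k)}\le1/2$, this tends to zero by dominated convergence. ∎

### 3.4 Proof of Lemma 3.3 for the configuration model

The following notions are used for both limiting trees. They depend only on a vertex and its descendants.

- Every vertex is *$0$-good*.
- An admissible vertex $v$ is an *$r$-centre* if $k\le d_v\le8k$, all its children are admissible and have degree at most $\varepsilon k$, at least $k/2$ of them have degree at most $K$, and at most $\varepsilon k-1$ of them are not $r$-good.
- A vertex $u$ is *$(r+1)$-good* if some descending light path from $u$ ends at the parent of an $r$-centre.

By induction on $r$, an $r$-centre belongs to $J_r$ provided that it is the root or that its parent lies on a light path. It therefore suffices to bound from below, uniformly in $r$, the probability that the root is an $r$-centre.

Consider the Galton–Watson tree. Choose $K$ with $\mathbb P(D^*\le K)\ge3/4$. Given $\varepsilon$, choose $L$ with $\phi:=\mathbb P(D^*>L)\le\varepsilon/128$, and put
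$$
\rho_k=\tfrac12\,\mathbb P(D^*=k)\,\mathbb P(D^*\le\varepsilon k)^k,\qquad \ell=\lfloor\varepsilon k/L\rfloor .
$$
Since $D$ has no exponential moment, $\limsup_k k^{-1}\log\mathbb P(D=k)=0$. Hence $\rho_k=e^{-o(k)}$ along a subsequence, and there are arbitrarily large $k$ with
$$
\exp\big(-\tfrac12(3/2)^\ell\rho_k\big)\le\varepsilon/8. \tag{9}
$$
For such $k$, we show by induction that a non-root vertex is $r$-good with probability at least $1-\varepsilon/4$. This is trivial for $r=0$, so assume it for $r$.

Condition on $d_v=k$ and on all children of $v$ having degree at most $\varepsilon k$. Their subtrees remain independent. Each child is $r$-good with probability at least $1-\varepsilon/4$, because for $r\ge1$ being $r$-good implies the degree bound. Each child also has degree at most $K$ with probability at least $3/4$. By Chebyshev's inequality, $v$ is then an $r$-centre with probability at least $1/2$, once $k$ exceeds a bound independent of $r$. Thus a non-root vertex is an $r$-centre with probability at least $\rho_k$, and
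$$
p_r\ge\tfrac12\,\mathbb P(D=k)\,\mathbb P(D^*\le\varepsilon k)^k>0. \tag{10}
$$

Next, explore from a non-root vertex $u$. Keep the first two children of each vertex of degree at most $L$, and no children of the other vertices. The generation sizes $Z_i$ form a Galton–Watson process with two offspring with probability $1-\phi$ and none otherwise. The variance formula for such processes gives
$$
\frac{\operatorname{Var}Z_\ell}{(\mathbb EZ_\ell)^2}\le\frac{2\phi}{1-2\phi}\le4\phi .
$$
So $Z_\ell\ge\frac12\mathbb EZ_\ell\ge\frac12(3/2)^\ell$, except with probability $16\phi\le\varepsilon/8$.

The path from $u$ to the parent of any vertex counted by $Z_\ell$ is light. The subtrees of these vertices are unexplored and independent. By (9), one of the vertices is an $r$-centre, except with a further probability $\varepsilon/8$. This completes the induction, and (10) holds for every $r$. ∎

### 3.5 Proof of Lemma 3.3 for preferential attachment

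In this model a typical hub has a neighbour of comparable or larger degree, which (P2) forbids. We therefore use vertices whose large degree is due to an unusually large strength.

Let $K=100C_0$. By (1), a vertex at position at least $1/10$ has degree at most $K$ with probability at least $9/10$. Choose $\eta\in(0,1)$ with $m\eta^\nu\le1/10$. Given $\varepsilon$, choose $\lambda$ so large that
$$
\frac{18C_0^2}{\varepsilon^2\lambda}\le\frac1{10},\qquad \frac{3mC_0}{\eta\varepsilon\lambda}\le\frac1{10},\qquad \frac{3C_0(1+\nu)}{\varepsilon\lambda}\le\frac{1-2^{-\nu}}2 . \tag{11}
$$
For large $k$, put $y_*=\lambda/(3k)$. Choose $\iota$ so that the admissible vertices are those at position at least $\eta y_*$. We prove the following statement by induction. All lower bounds required of $k$ will be independent of $r$.

**(H$_r$)** *A young vertex at any given position $z\ge\varepsilon/24$ is $r$-good with probability at least $1-\varepsilon/24$.*

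The case $r=0$ is trivial. Assume (H$_r$).

**Step 1: centres.** Let $v$ be the root or an old vertex, with given position $y\in[y_*,2y_*]$ and strength $\Gamma\in[\lambda,2\lambda]$. Its young children are admissible, and their intensity $\Gamma/y$ lies in $[3k/2,6k]$. By Poisson thinning, the following counts are Poisson variables, with the stated means for large $k$.

- The number of young children has mean between $1.4k$ and $6k$.
- The number of young children of degree at most $K$ has mean at least $\frac{3k}2(\frac9{10})^2>k$.
- The number of young children that are not $r$-good has mean at most $6k(\frac\varepsilon{24}+\frac\varepsilon{24})=\varepsilon k/2$.

Hence, with probability tending to one as $k\to\infty$, we have $k\le d_v\le8k$, at least $k/2$ children have degree at most $K$, and at most $\varepsilon k-1$ children are not $r$-good. In the last count we include all $m$ old children.

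By (1) and (11), the expected number of young children of degree above $\varepsilon k$ is at most
$$
6k\int_{y_*}^1\frac{C_0^2}{(\varepsilon kz)^2}\,dz\le\frac{18C_0^2}{\varepsilon^2\lambda}\le\frac1{10}.
$$
Some old child is inadmissible with probability at most $m\eta^\nu\le1/10$. Some old child is admissible and has degree above $\varepsilon k$ with probability at most $mC_0/(\eta y_*\varepsilon k)\le1/10$. So for large $k$, the vertex $v$ is an $r$-centre with probability at least $1/2$.

**Step 2: reaching a centre.** Let $v_0$ be an old vertex at a given position $y_0>2y_*$. Let $v_{i+1}$ be the first old child of $v_i$, and let $y_i$ be the position of $v_i$. The points $\log(y_0/y_i)$, $i\ge1$, form a Poisson process of rate $\nu$.

Let $\ell$ be the first index with $y_\ell\le2y_*$. Then $y_\ell\ge y_*$ with probability $1-2^{-\nu}$. By (1),
$$
\mathbb E\sum_{i<\ell}d_{v_i}\le C_0\Big(\frac1{y_0}+\nu\int_{2y_*}^{y_0}\frac{dy}{y^2}\Big)\le\frac{C_0(1+\nu)}{2y_*}.
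$$
By Markov's inequality and (11), with probability at least $(1-2^{-\nu})/2$ we have both $y_\ell\in[y_*,2y_*]$ and $\sum_{i<\ell}d_{v_i}\le\varepsilon k/2$. This event does not involve the strength or the descendants of $v_\ell$. By Step 1, the probability that it occurs and $v_\ell$ is an $r$-centre is at least
$$
\rho'=\tfrac14(1-2^{-\nu})\,\mathbb P\big(\Gamma\in[\lambda,2\lambda]\big),
$$
where $\Gamma$ is the strength of an old vertex. The constant $\rho'>0$ depends on neither $k$ nor $r$.

**Step 3: independent attempts.** Choose $j\ge1$ with $(1-\rho')^{2^{j-1}}\le\varepsilon/48$. Let $u$ be a young vertex at position $z\ge\varepsilon/24$. Following only old children, we find $(m-1)m^{j-1}\ge2^{j-1}$ descendants of $u$ in generation $j$.

The positions of these descendants and of their ancestors up to $u$ equal $z$ times positive random variables whose laws do not depend on $k$. Since $y_*\to0$, it follows from (1) that for large $k$, uniformly in $z$, the following holds with probability at least $1-\varepsilon/48$: all these descendants have position above $2y_*$, and their strict ancestors up to $u$ have total degree at most $\varepsilon k/2$.

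Given these positions and degrees, apply Step 2 independently to each descendant. Some attempt succeeds with probability at least $1-\varepsilon/48$. It yields a descending light path from $u$ to the parent of an $r$-centre. This proves (H$_{r+1}$).

Finally, the root has position in $[y_*,2y_*]$ and strength in $[\lambda,2\lambda]$ with a positive probability that does not depend on $r$. By Step 1, $\inf_r p_r>0$. ∎

## 4 Proof of Theorem 1.2: extinction for exponential tails

In this section $G_n$ is the configuration model. We use only one property of the payoffs: if a cooperator $x$ is adjacent to a defector $y$, then
$$
\pi_x\le d_x\qquad\text{and}\qquad\pi_y\ge b. \tag{12}
$$

### 4.1 Proof of part (i)

A set of volume $v\le n$ has at most $v/3$ vertices, so there are at most $(3en/v)^{v/3}$ such sets. By (2), the probability that one of them spans more than $2v/5$ edges is at most $\big(2(3e)^{1/3}(v/n)^{1/15}\big)^v$. Summing over $v$, we find an absolute constant $\alpha_0>0$ such that w.h.p.
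$$
e(U)\le\tfrac25\operatorname{vol}(U)\qquad\text{whenever }\operatorname{vol}(U)\le\alpha_0n. \tag{13}
$$

Put $\Lambda=\min\{\alpha_0,1-p\}\,n$. By the law of large numbers, there is $L$ such that w.h.p. the vertices of degree above $L$ have total degree $H\le\Lambda/60$. Fix a graph with these two properties, and let $b\ge L+2/\beta$.

Let $B$ be the set of defectors of degree at most $L$, and put $\Theta=\operatorname{vol}(B)$. Initially $\Theta\ge3(1-p)n-H\ge\Lambda$. We split $\mathcal L\Theta$ into contributions of edges. By (12), an edge from $y\in B$ to a cooperator $x$ with $d_x\le L$ contributes
$$
F(\pi_y-\pi_x)-F(\pi_x-\pi_y)=\tanh\big(\beta(\pi_y-\pi_x)/2\big)\ge\tanh 1>\tfrac12 .
$$
Every other edge with a nonzero contribution touches a vertex of degree above $L$. There are at most $H$ such edges, and each contributes at least $-1$.

Suppose that $\Lambda/2\le\Theta\le\Lambda$. By (13), at least $\Theta/5$ edges leave $B$. All but at most $H$ of them end at cooperators of degree at most $L$. Therefore
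$$
\mathcal L\Theta\ge\tfrac12\big(\Theta/5-H\big)-H\ge\Lambda/40 .
$$
The jumps of $\Theta$ have size at most $L$ and occur at total rate at most $n$. With the constant $\gamma=\Lambda/(40L^2n)$ we obtain
$$
\mathcal Le^{-\gamma\Theta}\le e^{-\gamma\Theta}\big(-\gamma\Lambda/40+\gamma^2L^2n\big)=0 .
$$
By Lemma 2.1, w.h.p. there are at least $\Lambda/(2L)$ defectors up to time $e^{\gamma\Lambda/4}$. ∎

### 4.2 Proof of part (ii)

By part (i), it suffices to show that the process is absorbed in polynomial time. A *subtree* is a nonempty connected acyclic subgraph, where parallel edges are regarded as distinct. Define
$$
\omega(T)=\prod_{x\in T}d_x\,e^{\beta(d_x-b)},\qquad Z=\sum_{T\text{ subtree}}\omega(T).
$$

**Lemma 4.1.** *On any finite connected graph, and from any initial set, the expected time to reach $\emptyset$ or $V$ is at most $Z/F(-b)$.*

*Proof.* Let $\Psi(A)$ be the total weight of the subtrees that meet $A$, so that $0\le\Psi\le Z$. Then
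$$
\mathcal L\Psi\le\sum_{T:\,T\cap A=\emptyset}\ \sum_{\substack{e=yx\\ y\in T,\ x\in A}}\omega(T)\,F(\pi_x-\pi_y)\ -\sum_{x\in A}\ \sum_{T':\,T'\cap A=\{x\}}\omega(T')\,\kappa_x .
$$
Match a pair $(T,e)$ in the first sum with the subtree $T'=T+e$ in the second. This map is injective, since $x$ is the only cooperator of $T'$ and $e$ is its only edge in $T'$. By (12),
$$
\omega(T')\,\kappa_x\ge\omega(T)\,e^{\beta(d_x-b)}F(\pi_y-\pi_x)\ge\omega(T)\,e^{\beta(\pi_x-\pi_y)}F(\pi_y-\pi_x)=\omega(T)\,F(\pi_x-\pi_y).
$$
So the matched terms cancel the first sum.

Subtrees with one vertex are never matched. If $A\ne\emptyset,V$, some cooperator $x$ has a defecting neighbour, and
$$
\omega(\{x\})\,\kappa_x\ge e^{\beta(d_x-b)}F(b-d_x)=F(d_x-b)\ge F(-b).
$$
Thus $\mathcal L\Psi\le-F(-b)$ until absorption, and Dynkin's formula concludes. ∎

**Lemma 4.2.** *If $D$ has an exponential moment, there are $M$ and $b_1$ such that, for every $b\ge b_1$, w.h.p. $Z\le n^{2M}$.*

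*Proof.* Choose $a\in(0,1]$ with $\mathbb E[De^{2aD}]<\infty$. For some constant $C_1$, w.h.p. $\sum_x d_xe^{2ad_x}\le C_1n$. Condition on such degrees.

Root a subtree with $l$ vertices and list them in breadth-first order, ordering siblings by the half-edges of their parent. The subtree is determined by the following data:

- the list of vertices $x_1,\dots,x_l$;
- their numbers of children $c_1,\dots,c_l$, which sum to $l-1$ and can be chosen in at most $4^l$ ways;
- the half-edges from each $x_i$ to its children, for which there are $\binom{d_{x_i}}{c_i}\le a^{-c_i}e^{ad_{x_i}}$ choices;
- the half-edge from each $x_i$, $i\ge2$, to its parent, for which there are at most $d_{x_i}$ choices.

There are at least $3n$ half-edges, so the $l-1$ prescribed pairings are all present with probability at most $n^{-(l-1)}$. Hence
$$
\mathbb E\sum_{|T|=l}e^{a\operatorname{vol}(T)}\le4^l(an)^{-(l-1)}(C_1n)^l\le n\,(4C_1/a)^l .
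$$
Put $C_2=8C_1/a$. By Markov's inequality, with probability at least $1-1/n$ the sum on the left is at most $n^2C_2^l$ for every $l$.

Let $M=(\beta+1)/a\ge1$. On this event, since $d_x\le e^{d_x}$,
$$
\sum_{|T|=l}\omega(T)\le e^{-\beta bl}\sum_{|T|=l}\big(e^{a\operatorname{vol}(T)}\big)^M\le e^{-\beta bl}\big(n^2C_2^l\big)^M .
$$
If $\beta b\ge M\log C_2+1$, summing over $l\ge1$ gives $Z\le n^{2M}$. ∎

Take $b_0=\max\{b_1,L+2/\beta\}$. The graph $G_n$ is connected w.h.p. By the two lemmas and Markov's inequality, w.h.p. the process has reached $\emptyset$ or $V$ by time $n^{2M+1}$. Part (i) excludes $V$, which completes the proof of Theorem 1.2. ∎

## References

1. B. Allen, G. Lippner, Y.-T. Chen, B. Fotouhi, N. Momeni, S.-T. Yau, M. A. Nowak. Evolutionary dynamics on any population structure. *Nature* 544 (2017).
2. A. Barnier, P. Hoscheit, M. Salvi, E. Vergu. The contact process on scale-free percolation. arXiv:2505.10582.
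3. N. Berger, C. Borgs, J. T. Chayes, A. Saberi. On the spread of viruses on the internet. *SODA* (2005).
4. N. Berger, C. Borgs, J. T. Chayes, A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014).
5. S. Bhamidi, D. Nam, O. Nguyen, A. Sly. Survival and extinction of epidemics on random graphs with general degree. *Ann. Probab.* 49 (2021).
6. S. Chatterjee, R. Durrett. Contact processes on random graphs with power law degree distributions have critical value 0. *Ann. Probab.* 37 (2009).
7. Y.-T. Chen. Sharp benefit-to-cost rules for the evolution of cooperation on regular graphs. *Ann. Appl. Probab.* 23 (2013).
8. A. Chowdhury. Protected domains and cooperative invasion on weighted networks. arXiv:2609.10463.
9. J. T. Cox, R. Durrett, E. A. Perkins. Voter model perturbations and reaction diffusion equations. *Astérisque* 349 (2013).
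10. A. Garavaglia, R. S. Hazra, R. van der Hofstad, R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.
11. J. Gómez-Gardeñes, M. Campillo, L. M. Floría, Y. Moreno. Dynamical organization of cooperation in complex topologies. *Phys. Rev. Lett.* 98 (2007).
12. Z. He, S. Dhara, D. Mukherjee. Waning immunity fails to restore a positive epidemic threshold on power-law networks. arXiv:2604.24684.
13. W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).
14. R. van der Hofstad. *Random Graphs and Complex Networks, Volume 2*. Cambridge University Press (2024).
15. X. Huang, R. Durrett. The contact process on random graphs and Galton–Watson trees. *ALEA* 17 (2020).
16. G. Ichinose, H. Sayama. Invasion of cooperation in scale-free networks: accumulated vs. average payoffs. arXiv:1412.2311.
17. T. Mountford, J.-C. Mourrat, D. Valesin, Q. Yao. Exponential extinction time of the contact process on finite graphs. *Stochastic Process. Appl.* 126 (2016).
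18. M. A. Nowak, R. M. May. Evolutionary games and spatial chaos. *Nature* 359 (1992).
19. F. L. Pinheiro, F. C. Santos, J. M. Pacheco. How selection pressure changes the nature of social dilemmas in structured populations. *New J. Phys.* 14 (2012).
20. F. C. Santos, J. M. Pacheco. Scale-free networks provide a unifying framework for the emergence of cooperation. *Phys. Rev. Lett.* 95 (2005).
21. J. Svoboda, K. Chatterjee. Density amplifiers of cooperation for spatial games. *Proc. Natl. Acad. Sci. USA* 121 (2024).
22. J. Svoboda, K. Chatterjee. Promoters of cooperation in evolutionary games. *Proc. Natl. Acad. Sci. USA* 122 (2025).
23. G. Szabó, G. Fáth. Evolutionary games on graphs. *Phys. Rep.* 446 (2007).
24. G. Szabó, C. Tőke. Evolutionary prisoner's dilemma game on a square lattice. *Phys. Rev. E* 58 (1998).
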